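\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem{innerquoted}{Theorem}
\newenvironment{quotedthm}[1]{\renewcommand\theinnerquoted{#1}\innerquoted}{\endinnerquoted}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tZ}{\widetilde{\mathbb Z}}
\newcommand{\II}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}
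\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Ba}{\mathrm B}

\begin{document}

\title{$E_\infty$-coalgebras of chains do not determine homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera, Wierstra and Zeinalian conjectured that a connected homotopy type is determined by its $E_\infty$-coalgebra of integral chains, taken up to maps which the cobar construction turns into quasi-isomorphisms. We show that this is false. There are two finite homotopy types with infinite cyclic fundamental group whose universal covers are distinguished by $Sq^2$, but whose chains are equivalent in this sense over the surjection operad, and hence over the Barratt--Eccles operad. The construction combines the homotopy invariance of the cobar construction with a structure theorem: the surjection operad is a free extension of its $E_2$-suboperad. We also show that over a cofibrant model of $E_\infty$ the chains on an acyclic space remember exactly the dg ring of chains on its loop space.
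\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The normalized chains $C_*(X)$ on a simplicial set form an $E_\infty$-coalgebra, with explicit operations given by the surjection operad $\X$ of McClure--Smith \cite{MS} and Berger--Fresse \cite{BF}. Mandell \cite{Man} proved that the dual $E_\infty$-algebra determines the homotopy type of $X$ among nilpotent spaces of finite type. In the $p$-adic setting Bachmann and Burklund \cite{BB} removed the finiteness assumption by working with coalgebras. Some restriction on the fundamental group is unavoidable here, since quasi-isomorphisms do not tell an acyclic space from a point.

Koszul duality offers a finer equivalence relation. A map of connected dg coalgebras is an \emph{$\Omega$-quasi-isomorphism} if it induces a quasi-isomorphism of cobar constructions. Rivera and Zeinalian \cite{RZ} showed that $\Omega C_*(X)$ models chains on the loop space for every reduced Kan complex $X$. Rivera, Wierstra and Zeinalian deduced in \cite{RWZ19} that a \emph{map} of such complexes is a homotopy equivalence exactly when it induces an $\Omega$-quasi-isomorphism. In \cite{RWZ22} they proved that the simplicial coalgebra $\Z X$, up to $\Omega$-quasi-isomorphisms of projective simplicial cocommutative coalgebras, determines $X$ among spaces with universal cover of finite type. They also proved a version over fields, which was developed further in \cite{RR}. For operadic coalgebras they proposed the following extension of Mandell's theorem.

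\begin{conj}[{\cite[Introduction]{RWZ22}}]
Connected Kan complexes are homotopy equivalent if and only if their $E_\infty$-coalgebras of chains are $\Omega$-quasi-isomorphic.
\end{conj}

To our knowledge this has remained open. The aim of this paper is to disprove it.

We treat homotopies of coalgebra maps in the language of the enriched Koszul duality of Holstein and Lazarev \cite{HL}. Its central observation is that the tensor product of coalgebras respects $\Omega$-quasi-isomorphisms, and that maps out of a tensor product are controlled by Maurer--Cartan elements in a convolution algebra. Our examples are built by smashing the fibre of a fibration with an auxiliary space $\Sigma^2K$. The resulting coassociative coalgebra should depend only on $\Omega C_*(\Sigma^2K)$, that is, only on the homology of $K$. The higher operations would then have to remember the rest of $K$. But they live in \emph{untwisted} convolution complexes, which can be acyclic when the twisted ones are not. For a suitable monodromy there is thus no homological obstruction to interpolating between the operations for different $K$.

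Obstruction theory of this kind needs a cofibrant operad, as does the rectification theorem for coalgebras in \cite{PRY}. The surjection operad is not cofibrant, and most of our work goes into showing that all of its relations already occur in its $E_2$-suboperad $\X_2$.

\begin{quotedthm}{\ref{thm:free}}
As a graded operad, $\X$ is the coproduct of $\X_2$ and a free operad on generators which the symmetric groups permute freely. In particular $\X_2\to\X$ is a cofibration.
\end{quotedthm}

This leads to our main result. We write $P^1$ for the first Steenrod power, with $P^1=Sq^2$ at the prime $2$.

\begin{quotedthm}{\ref{thm:main}}
Let $p$ be a prime and let $G$ be $\Z$ or $\Z/6$. There are reduced Kan complexes $X,Y$ with fundamental group $G$ such that $C_*(X)$ and $C_*(Y)$ are $\Omega$-quasi-isomorphic as $\X$-coalgebras over $\Z$, while $P^1$ is nonzero on the mod $p$ cohomology of the universal cover of $X$ and zero on that of $Y$. The universal covers are homotopy equivalent to finite complexes, and so are $X$ and $Y$ if $G=\Z$.
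\end{quotedthm}

The conjecture does not name an operad. By restriction, the theorem refutes it for every operad acting on chains through $\X$, including the Barratt--Eccles operad and all cofibrant resolutions of $\X$. For cofibrant models we can also say exactly what survives in the acyclic case.

\begin{quotedthm}{\ref{thm:acyclic}}
Let $\Ass\to\cE$ be a cofibration of dg operads. Two connected $\cE$-coalgebras with zero reduced homology are $\Omega$-quasi-isomorphic if and only if their cobar constructions are quasi-isomorphic as augmented dg rings.
\end{quotedthm}

\subsection{Outline}
The rest of this section fixes notation and describes the surjection operad. Section \ref{sec:convolution} proves over $\Z$ the part of enriched Koszul duality that we need, namely tensoring with an interval. Section \ref{sec:cacti} studies certain bimodules attached to $\X_2$, and Section \ref{sec:free} uses them to prove the freeness theorem. The counterexamples are constructed in Section \ref{sec:spaces}, and acyclic coalgebras are classified in Section \ref{sec:acyclic}.

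\subsection{Definitions, notation and conventions}
We work over $\Z$ with homological grading. Operads have no operations of arity $0$, and $\Ass$ is the associative operad. A map of dg operads is a \emph{cofibration} if it has the left lifting property with respect to surjective quasi-isomorphisms.

A \emph{connected coalgebra} is a coassociative counital dg coalgebra $C=\Z\oplus\overline C$, where $\overline C$ consists of free abelian groups in positive degrees. Its cobar construction $\Omega C$ is the tensor algebra on the desuspension of $\overline C$, with the usual differential. For an operad $\cP$ under $\Ass$, a \emph{connected $\cP$-coalgebra} is a connected coalgebra with a $\cP$-coalgebra structure on $\overline C$ extending the reduced coproduct. For $\cP=\X$ this is the same as a counital coaugmented structure on $C$. Two such objects are \emph{$\Omega$-quasi-isomorphic} if they are joined by a zig-zag of strict maps of connected $\cP$-coalgebras which are $\Omega$-quasi-isomorphisms.

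Simplicial coalgebras are cocommutative and degreewise free over $\Z$. Such a coalgebra $S$ is \emph{connected} if $S_0=\Z$, and $C_*(S)$ denotes its normalized chains. A simplicial set is \emph{reduced} if it has one vertex. For a pointed simplicial set $K$ we put $\tZ K=\Z K/\Z{*}$.

\subsection{Recalling the surjection operad}\label{sec:recall}
We follow \cite{BF}. A \emph{word} on a finite nonempty set $I$ of letters is a sequence in which every letter occurs and neighbouring entries are distinct. A \emph{step} is a pair of neighbouring positions, and the \emph{length} of a word is its number of steps. An \emph{excursion} of a letter is the part of the word strictly between two consecutive occurrences of that letter. A step is \emph{odd} if the letter it leaves occurs again later, and the degree of a word is its number of odd steps. Thus
\begin{equation}\label{eq:length}
\text{length}=\text{degree}+|I|-1 .
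\end{equation}
The words on $I$ form a basis of $\X(I)$.

To \emph{attach} a sequence $U$ at a position carrying the letter $b$ means to replace this $b$ by $bUb$. Let $u=U_0\,a\,U_1\,a\cdots U_k\,a\,U_{k+1}$ display all occurrences of $a$. Then
\[
u\circ_a z=\sum\pm\,U_0\,z'\,U_{k+1},
\]
where $z'$ runs through all ways of attaching the excursions $U_1,\dots,U_k$, in this order, at positions of $z$. A position may be used repeatedly. The terms are distinct words. The steps of each term are a shuffle of the steps of $u$ and of $z$, with unchanged parities, and its sign is the Koszul sign of this shuffle. If $a$ occurs only once there is a single term. We will not need the formula for the differential.

A \emph{cactus} is a word with no subsequence $abab$, where $a\ne b$. Cacti span a dg suboperad $\X_2\supset\Ass$, which is an $E_2$-operad.

For a simplicial coalgebra $S$, a word $w=w_1\dots w_l$ on $\{1,\dots,r\}$ acts on $C_*(S)$ by the interval cut formula
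\begin{equation}\label{eq:cut}
w(c)=\sum_{0=n_0\le\dots\le n_l=n}\pm(f_1^*\otimes\dots\otimes f_r^*)\,\Delta^{(r)}(c),\qquad c\in S_n .
\end{equation}
Here $\Delta^{(r)}\colon S_n\to S_n^{\otimes r}$ is the iterated coproduct, and $f_i$ is the simplex of $\Delta^n$ obtained by concatenating the intervals $[n_{k-1},n_k]$ with $w_k=i$. The case $S=\Z X$ is treated in \cite{BF,MS}. The same formula applies to any $S$, because it comes from a map to the Eilenberg--Zilber operad.

\section{Convolution and cylinders}\label{sec:convolution}

For a dg coalgebra $C$ and a dg ring $A$ let $\{C,A\}$ be the convolution algebra, with differential $\partial$. If $C$ is connected, maps $\Omega C\to A$ correspond to Maurer--Cartan elements $\tau\in\{C,A\}$, $\partial\tau+\tau^2=0$, with $\tau(1)=0$. We write $\iota\colon C\to\Omega C$ for the universal one. The closed structure of \cite[Sections 3 and 4]{HL} rests on the isomorphism
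\begin{equation}\label{eq:exp}
\{C'\otimes C,A\}\cong\{C',\{C,A\}\},
\end{equation}
which also holds over $\Z$. We apply it to $\II=C_*(\Delta^1)$. This has basis $v_0,v_1,e$, with $de=v_1-v_0$ and $\Delta e=v_0\otimes e+e\otimes v_1$.

\begin{defi}
A \emph{homotopy} between maps $f_0,f_1\colon C\to D$ of connected coalgebras is a map of dg coalgebras $H\colon\II\otimes C\to D$ with $H(v_i\otimes-)=f_i$ and $H(e\otimes1)=0$.
\end{defi}

In this case \eqref{eq:exp} recovers the classical homotopies of twisting cochains.

\begin{lem}\label{lem:homotopy}
Homotopic maps induce chain homotopic maps of cobar constructions. In particular a homotopy equivalence is an $\Omega$-quasi-isomorphism.
\end{lem}

\begin{proof}
By \eqref{eq:exp} we may view $\tau=\iota H$ as a Maurer--Cartan element of $\{\II,\{C,\Omega D\}\}$. Put $\tau_i=\tau(v_i)$ and $h=\tau(e)$. Evaluating the Maurer--Cartan equation on $e$ gives
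\[
\partial h+\tau_0h-h\tau_1=\tau_0-\tau_1 .
\]
In other words, $1-h$ is a closed morphism from $\tau_1$ to $\tau_0$ in the Maurer--Cartan category of $\{C,\Omega D\}$. Let $F_i=\Omega f_i$. Since $h(1)=0$, there is a unique map $s\colon\Omega C\to\Omega D$ of degree $1$ with $s\iota=h$ and
\[
s(ab)=s(a)F_1(b)+(-1)^{|a|}F_0(a)s(b).
\]
Both $ds+sd$ and $F_0-F_1$ are $(F_0,F_1)$-derivations. Their composites with $\iota$ are the two sides of the equation above, so they are equal.
\end{proof}

\begin{cor}\label{cor:simplicial}
Let $S,S'$ be connected simplicial coalgebras and let $\Z\Delta^1\otimes S\to S'$ be a map of simplicial coalgebras sending $t\otimes1$ to $1$ for every simplex $t$. Then its two ends induce homotopic maps $C_*(S)\to C_*(S')$.
\end{cor}

\begin{proof}
Compose with the shuffle map $\II\otimes C_*(S)\to C_*(\Z\Delta^1\otimes S)$, which is a map of coalgebras \cite[\S17]{EM}.
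\end{proof}

\begin{cor}\label{cor:cylinder}
Let $f\colon C\to C'$ be an $\Omega$-quasi-isomorphism of connected coalgebras. There are $\Omega$-quasi-isomorphisms $C\to D\leftarrow C'$ such that $\overline C\oplus\overline{C'}\to\overline D$ is a split injection of graded groups.
\end{cor}

\begin{proof}
Form $D$ from $\II\otimes C$ by collapsing $\II\otimes1$ to $\Z$ and gluing $v_1\otimes C$ to $C'$ along $f$. Embed $C$ as $v_0\otimes C$. The splitting is clear. The map $\max\colon\Delta^1\times\Delta^1\to\Delta^1$ induces a coalgebra map $\II\otimes\II\to\II$, and thereby a homotopy from the identity of $D$ to the retraction $D\to C'$. This retraction restricts to $f$ on $C$, so the claim follows from Lemma \ref{lem:homotopy}.
\end{proof}

\section{Cacti and bimodules}\label{sec:cacti}

In this section and the next we forget differentials unless they are mentioned, and we write $\Q=\X_2$.

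A \emph{species} is a functor from finite sets and bijections to graded abelian groups. It is \emph{$\Sigma$-free} if its value on $r$ elements is a free graded $\Z\Sigma_r$-module for each $r$. Species have a tensor product
\[
(M\otimes M')(I)=\bigoplus_{I=I_1\sqcup I_2}M(I_1)\otimes M'(I_2)
\]
with unit $\one$. By a \emph{module} over an operad $\cP$ we mean a right module, and we call it \emph{free} if it has the form $E\circ\cP$ with $E$ a $\Sigma$-free species. Sums and tensor products of free modules are free. Base change along a map of operads preserves tensor products and free modules. We refer to \cite{Fr09} for these notions.

We say that $\cP$ \emph{has first letters} if there is a natural decomposition $\cP(I)=\bigoplus_{i\in I}\cP(I)_i$ obeying the following rule: the first letter of $u\circ_az$ is that of $z$ if $a$ is the first letter of $u$, and is that of $u$ otherwise. The operads $\X$ and $\Q$ have first letters in the literal sense.

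\begin{defi}
Let $\cP$ have first letters and let $x$ be a new letter, called the \emph{marked} letter. Put $\U_\cP(I)=\cP(I\sqcup\{x\})$. This is an associative algebra in $\cP$-modules, where $\cP$ acts at the unmarked letters and $u\cdot v=u\circ_xv$. We write
\[
\U_\cP=\R_\cP\oplus\N_\cP,
\]
where the subalgebra $\R_\cP$ is the part with first letter $x$ and the ideal $\N_\cP$ is the part with unmarked first letter.
\end{defi}

Write $y\{W_1,\dots,W_k\}$ for $yW_1y\cdots W_ky$. In a cactus, the letters of an excursion do not occur outside it. Hence $\R_\Q$ has as a basis the words $x\{W_1,\dots,W_k\}B$, where $k\ge0$, the $W_i$ and $B$ are cacti on disjoint sets of letters, and $B$ may be empty.

An \emph{ancestor} of $x$ in a cactus is a letter with an excursion containing $x$. These excursions are nested, so we may list the ancestors as $y_1,\dots,y_d$, starting with the outermost. A cactus $w=w^{(1)}$ containing $x$ then has a unique expression
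\begin{equation}\label{eq:levels}
w^{(i)}=A_i\;y_i\{\mathbf V_i,\,w^{(i+1)},\,\mathbf W_i\}\;B_i\quad(1\le i\le d),\qquad w^{(d+1)}=A_{d+1}\,s .
\end{equation}
Here $A_i,B_i$ are possibly empty cacti, $\mathbf V_i,\mathbf W_i$ are possibly empty lists of cacti, and $s$ is a cactus beginning with $x$. These constituents have disjoint sets of letters and are otherwise arbitrary. We call the data with index $i\le d$ the $i$-th \emph{level} of $w$.

Let $\N^0_\Q$ and $\N^1_\Q$ be spanned by the words of $\N_\Q$ with $d=0$ and $d\ge1$ respectively. Both are $\Q$-submodules and are stable under multiplication by $\R_\Q$ on either side.

\begin{lem}\label{lem:N0}
Let $L_\Q\subset\N^0_\Q$ be spanned by the words $Ax$ in which $x$ occurs once. Then $\R_\Q$ and $L_\Q$ are free modules, and multiplication gives isomorphisms
\[
\R_\Q\otimes L_\Q\cong\N^0_\Q\cong L_\Q\otimes\R_\Q .
\]
\end{lem}

\begin{proof}
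The module $\R_\Q$ is free on the words $x\{a_1,\dots,a_k\}$ and $x\{a_1,\dots,a_k\}b$, where the $a_i$ and $b$ are distinct letters, and $L_\Q$ is free on $ax$. A basis of $\N^0_\Q$ is given by the words $As$ of \eqref{eq:levels} with $A$ nonempty. We have $(Ax)\cdot s=\pm As$, whereas $s\cdot(Ax)$ is $\pm As$ plus words with fewer occurrences of $x$.
\end{proof}

The two actions on $\N^0_\Q$ are not jointly free. On $\N^1_\Q$ they are.

\begin{prop}\label{prop:N1}
There is a free module $M_\Q\subset\N^1_\Q$ for which multiplication $\R_\Q\otimes M_\Q\otimes\R_\Q\to\N^1_\Q$ is an isomorphism.
\end{prop}

\begin{proof}
Say that a word \eqref{eq:levels} has a \emph{break} at $i$, where $1\le i<d$, if $\mathbf W_i$ or $B_{i+1}$ is nonempty. Call a word with $d\ge1$ \emph{basic} if
\begin{itemize}
\item $A_1,\dots,A_d$, $B_1$ and $\mathbf W_d$ are empty and $s=x$;
\item $A_{d+1}$, the $B_i$ and the entries of the $\mathbf V_i,\mathbf W_i$ have at most one letter each;
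\item there is a break at every $i<d$.
\end{itemize}
Basic words span a $\Sigma$-free species. Let $M_\Q$ be the free module on it. A basis of $\R_\Q\otimes M_\Q\otimes\R_\Q$ consists of the expressions
\begin{equation}\label{eq:triple}
u\cdot g(z)\cdot s,
\end{equation}
where $u=x\{\mathbf U\}B$ and $s$ are words in $\R_\Q$, the word $g$ is basic, and $z$ assigns a cactus to each unmarked letter of $g$. We show that the matrix expanding these expressions in words is triangular with diagonal entries $\pm1$.

Let $z_i$ be the cactus assigned to the ancestor $y_i$ of $g$. All other letters of $g$ occur once. A term of \eqref{eq:triple} is therefore specified by attaching the excursions of each $y_i$ to $z_i$, and then attaching the entries of $\mathbf U$ to the result. Let $q_i$ be the letter of $z_i$ whose first occurrence is latest. It occurs only once, since an excursion of $q_i$ would contain later letters. Define the \emph{leading word} of \eqref{eq:triple} by attaching all excursions of $y_i$ at $q_i$, and all entries of $\mathbf U$ at the last occurrence of $q_d$.

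We first check that this gives a bijection from expressions \eqref{eq:triple} to words of $\N^1_\Q$. Expand $z_i$ as in \eqref{eq:levels}, with $q_i$ in place of $x$. The defining property of $q_i$ says exactly that all $\mathbf W$'s and $B$'s in this expansion are empty and that its final constituent is the single letter $q_i$. Thus in the leading word the $i$-th level of $g$ is replaced by a group of consecutive levels, one for each ancestor of $q_i$ in $z_i$ and then one for $q_i$. The first level of the group receives the cactus substituted into $B_i$. The last receives those substituted into $\mathbf V_i$ and $\mathbf W_i$. Finally $B$ becomes the $B$-constituent of the outermost level, and $\mathbf U$ the $\mathbf W$-constituent of the innermost one. There is no break inside a group, and there is one between consecutive groups. Conversely, cutting the levels of an arbitrary word at its breaks recovers the groups, and hence $u,g,z,s$, uniquely.

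For a word $w$ of $\N_\Q^1$, list in order of first occurrence the letters which appear before the innermost ancestor of $x$. Let $m(w)$ be the sequence of their multiplicities in $w$, followed by the symbol $\infty$. Let $n(w)$ be the number of entries in the $\mathbf W$-constituent of the innermost level. Let $w$ be the leading word of \eqref{eq:triple} and $w'$ another term. It suffices to prove that either $m(w')>m(w)$ lexicographically, or $m(w')=m(w)$ and $n(w')<n(w)$.

Order the letters by first occurrence in $w$. Call a letter \emph{deviant} if, in forming $w'$, something is attached to it which in $w$ is attached to another letter. If an excursion of $y_i$ is not attached to $q_i$, then some letter of $z_i$ is deviant, and this letter precedes $q_i$.

Suppose that a deviant letter precedes $q_d$, and let $a$ be the earliest one. By the last observation no letter up to and including $a$ has lost an attachment, and no letter before $a$ has gained one. So $w$ and $w'$ coincide up to the first occurrence of $a$, and the earlier letters have the same multiplicities. The innermost ancestor of $x$ in $w'$ is either $q_d$ or deviant, so it is not one of these earlier letters. The letter $a$ either is this ancestor or has greater multiplicity in $w'$ than in $w$. In both cases $m(w')>m(w)$.

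If no deviant letter precedes $q_d$, then all excursions of the $y_i$ are attached as in $w$ and $m(w')=m(w)$. Now $n(w')$ counts the entries of $\mathbf U$ attached at the last occurrence of $q_d$. As $w'\ne w$, we get $n(w')<n(w)$.
\end{proof}

\section{A free extension of operads}\label{sec:free}

\begin{theorem}\label{thm:free}
There is a $\Sigma$-free species $E\subset\X$ such that the map $\X_2\sqcup\operatorname{Free}(E)\to\X$ is an isomorphism of graded operads. The inclusion of dg operads $\X_2\to\X$ is a cofibration.
\end{theorem}

The proof is an induction on length and requires two lemmas. The first shortens words. Define $\delta\colon\R_\X\to\N_\X$ by deleting the initial $x$ of a word if $x$ occurs again, and by zero otherwise.

\begin{lem}\label{lem:delta}
The map $\delta$ is a surjective map of $\X$-modules of degree $-1$. Its kernel is spanned by the words in which $x$ occurs once, and
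\[
\delta(u\cdot v)=\delta u\cdot v+(-1)^{|u|}u\cdot\delta v .
\]
\end{lem}

\begin{proof}
Deleting the first step does not change the parities of the others, and substitution at an unmarked letter leaves this step in first place. Thus $\delta$ is a module map. Prefixing $x$ is a section, and the kernel is as stated.

For the formula we may assume $v\ne x$. Consider the terms of $u\circ_xv$ in which an excursion is attached at the first position of $v$. Deleting their first entry gives the terms of $\delta u\cdot v$. In the remaining terms all excursions are attached at later positions. If $x$ occurs once in $v$, it occurs once in these terms and $\delta$ kills them. Otherwise deleting their first entry gives the terms of $u\cdot\delta v$. The sign arises because the deleted step is odd and was shuffled past all steps of $u$.
\end{proof}

The second lemma describes $\N$ for a free extension of $\Q$. Let $E^+$ be a $\Sigma$-free species with $E^+(\emptyset)=0$, and put
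\[
E(I)=\bigoplus_{i\in I}E^+(I\setminus i),\qquad \F=\Q\sqcup\operatorname{Free}(E).
\]
Then $E$ is $\Sigma$-free. Declaring $i$ to be the first letter of the $i$-th summand gives $\F$ first letters. We grade $\F$ by length using \eqref{eq:length}; length is additive under composition.

Let $U,R,N^0,N^1,L,M$ be the base changes to $\F$ of $\U_\Q,\R_\Q,\N^0_\Q,\N^1_\Q,L_\Q,M_\Q$. Let $J$ be the free $\F$-module on $I\mapsto E(I\sqcup\{x\})$. Split it as $J^+\oplus J^-$, where $J^+=E^+\circ\F$ is the part with first letter $x$. All of these are free modules. From now on juxtaposition of modules denotes their tensor product, mapped to $\U_\F$ by multiplication.

An element of $\F$ is a sum of trees with vertices labelled by $E$ or by nonidentity operations of $\Q$, no two vertices of the second kind being adjacent. Following the path from the root to the leaf $x$ gives
\begin{equation}\label{eq:path}
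\U_\F=\bigoplus_{k\ge0}(UJ)^kU,\qquad
\R_\F=\bigoplus_{k\ge0}(RJ^+)^kR=R\oplus\R_\F J^+R .
\end{equation}
Define free modules
\begin{align*}
H&=\bigoplus_{k\ge0}(UJ)^k(\one\oplus L\oplus RM),\\
\Gamma&=J^-H\ \oplus\ (L\oplus MR)JH\ \oplus\ M\ \oplus\ J^+L .
\end{align*}

\begin{lem}\label{lem:NF}
We have $\N_\F=N^0\oplus\R_\F\,\Gamma R$. If $j\in J^+$ has length $l$, then $\N_\F\cdot j\cdot R$ and $\R_\F\cdot j\cdot N^0$ lie in $\R_\F\,\Gamma_{\ge l}\,R$, where $\Gamma_{\geq l}$ is the part of $\Gamma$ of length at least $l$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:N0} and Proposition \ref{prop:N1} we have $U=R\oplus N^0\oplus N^1$ with $N^0=RL=LR$ and $N^1=RMR$. In particular $\U_\F=HR$.

Expand each $U$ and each $J$ in \eqref{eq:path} into its summands. Then $\N_\F$ is the sum of the products containing a factor $J^-$, $N^0$ or $N^1$. We sort these by the leftmost such factor. What precedes it lies in $\R_\F$ if the factor is $J^-$, and otherwise in $T=\bigoplus_k(RJ^+)^k$. Note that $TR=\R_\F$ and $T=\one\oplus\R_\F J^+$. There are four cases.
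\begin{itemize}
\item The factor is $J^-$. This gives $\R_\F J^-\U_\F=\R_\F(J^-H)R$.
\item It is $N^0$ or $N^1$ and is not last. This gives $T(N^0\oplus N^1)J\,\U_\F=\R_\F(L\oplus MR)JHR$.
\item It is $N^1$ and is last. This gives $TN^1=\R_\F MR$.
\item It is $N^0$ and is last. This gives $TN^0=N^0\oplus\R_\F(J^+L)R$.
\end{itemize}
This proves the decomposition. An element of $\N_\F\cdot j\cdot R$ falls under the first two cases, with its factor in $\Gamma$ ending in $j$. An element of $\R_\F\cdot j\cdot N^0$ falls under the last, with its factor in $\Gamma$ beginning with $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Fix the generating species of $\R_\Q,L_\Q,M_\Q$ found in Section \ref{sec:cacti}, and use $U=R\oplus LR\oplus RMR$. The formula for $\Gamma$ then expresses it as $\Gamma_0\circ\F$ for a $\Sigma$-free species $\Gamma_0$. The part of $\Gamma_0$ of length $n$ depends only on the generators of length at most $n$.

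We may therefore define $E^+$, and a map $\phi\colon\F\to\X$ under $\Q$ preserving first letters, by recursion on length. There are no generators of length $0$. The part of $E^+$ of length $n+1$ is a copy of the part of $\Gamma_0$ of length $n$, with degrees raised by one. The generator corresponding to $\gamma$ is sent to the result of prefixing $x$ to each word of $\phi(\gamma)\in\N_\X$. By construction there is a module isomorphism $J^+\to\Gamma$, $j\mapsto j^\flat$, lowering length by one. Since $\delta$ is a module map,
\begin{equation}\label{eq:flat}
\delta\phi(j)=\phi(j^\flat).
\end{equation}

The map $\phi$ is bijective in length $0$. Suppose it is bijective in lengths at most $n$, and use it to identify $\F$ and $\X$ in this range. Since $\cP(I)=\bigoplus_i\R_\cP(I\setminus i)$ for both operads, it suffices to show that $\R_\F\to\R_\X$ is bijective in length $n+1$.

In this length $\phi$ maps $R$ bijectively onto the span of the words $x\{W_1,\dots,W_k\}B$ in which the $W_i$ and $B$ are arbitrary words on disjoint sets of letters, with $B$ possibly empty. Indeed, these constituents have length at most $n$. This span contains $\ker\delta$, and its image under $\delta$ is the part of $N^0$ of length $n$. By Lemmas \ref{lem:delta} and \ref{lem:NF}, $\delta$ induces an isomorphism
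\[
\R_\X/\phi(R)\longrightarrow\N_\F/N^0\cong\R_\F\,\Gamma R
\]
from length $n+1$ to length $n$. By \eqref{eq:path} it remains to prove that the composite $\R_\F J^+R\to\R_\F\,\Gamma R$ is bijective. By Lemma \ref{lem:delta} and \eqref{eq:flat} it is given by
\[
u\cdot j\cdot s\longmapsto\pm\,u\cdot j^\flat\cdot s\;+\;\delta u\cdot j\cdot s\;\pm\;u\cdot j\cdot\delta s .
\]
Here $u$ and $s$ have length at most $n$, and $\delta s\in N^0$. The first summand alone defines a bijection. If $j$ has length $l$, then $j^\flat$ has length $l-1$, while the other two summands lie in $\R_\F\,\Gamma_{\ge l}\,R$ by Lemma \ref{lem:NF}. So the map is triangular for the finite filtration by the length of the middle factor, and is bijective. This completes the induction.

Now restore the differential. Let $\pi\colon\mathcal O\to\mathcal O'$ be a surjective quasi-isomorphism, and let $\theta\colon\X_2\to\mathcal O$ and $\theta'\colon\X\to\mathcal O'$ be compatible maps. Choose a basis of each $E(r)$ over $\Z\Sigma_r$ and extend $\theta$ by induction on degree. As $\X$ is nonnegatively graded, the differential of a basis element $g$ involves only generators of lower degree. Thus $\theta(dg)$ is defined, and is a cycle lifting $d\theta'(g)$. Since $\ker\pi$ is acyclic, $\theta'(g)$ has a lift $\theta(g)$ with $d\theta(g)=\theta(dg)$. By freeness these choices define the required map $\X\to\mathcal O$.
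\end{proof}

\begin{rem}
The generators of arity $2$ are the $\smile_i$-products with $i\ge2$. In arity $3$ the recursion gives $1$, $7$ and $21$ orbits of generators in degrees $2$, $3$ and $4$, the first being $abcab$. One cannot replace $\X_2$ by $\Ass$, because the Hirsch formula is a relation between $\smile_1$ and the product.

Splitting a shuffle according to its first step is the idea behind dendriform algebras. The triangularity above is modelled on the fact that the free dendriform algebra is free as an associative algebra \cite{LR}. Proposition \ref{prop:N1} is similar in spirit to Chapoton's theorem on pre-Lie algebras \cite{Cha}.
\end{rem}

We will use the theorem through the following form of the usual transfer argument, cf.\ \cite{BM}.

\begin{prop}\label{prop:extend}
Let $\cP'\to\cP$ be a cofibration of dg operads under $\Ass$. Let $C\subset D$ be connected $\cP'$-coalgebras such that $D/C$ is acyclic and degreewise free. Then every extension of the $\cP'$-structure on $C$ to a $\cP$-structure is the restriction of such an extension on $D$.
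\end{prop}

\begin{proof}
The maps $\overline D\to\overline D^{\otimes r}$ carrying $\overline C$ into $\overline C^{\otimes r}$ form a dg suboperad $\mathcal O$ of the coendomorphism operad of $\overline D$, and $\cP'$ maps to $\mathcal O$. Restriction from $\mathcal O$ to the coendomorphism operad of $\overline C$ is surjective, because $C$ is a graded summand of $D$. Its kernel in arity $r$ is $\Hom(D/C,\overline D^{\otimes r})$. This is acyclic, since a bounded below acyclic complex of free abelian groups is contractible. Now apply the lifting property.
\end{proof}

\section{Coalgebras and homotopy types}\label{sec:spaces}

Let $G$ be a group, $BG$ its nerve and $EG\to BG$ the universal cover. Let $T$ be a pointed $G$-simplicial set whose reduced Borel homology vanishes:
\begin{equation}\label{eq:acyclic}
H_*\big((EG\times T)/G,\,BG\big)=0 .
\end{equation}
Put $S^2=\Delta^2/\partial\Delta^2$. For a pointed simplicial set $K$ define
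\[
X_K=\big(EG\times(S^2\wedge T\wedge K)\big)/G,
\]
where $G$ acts trivially on $S^2$ and $K$. This is a reduced simplicial set with fundamental group $G$. Its universal cover is weakly equivalent to $S^2\wedge T\wedge K$.

\begin{theorem}\label{thm:general}
If $K$ and $K'$ have isomorphic reduced integral homology, there are $\Omega$-quasi-isomorphisms of connected $\X$-coalgebras
\[
C_*(X_K)\longrightarrow D\longleftarrow C_*(X_{K'}).
\]
\end{theorem}

We begin by making the construction linear in $K$. Put
\[
W=\big(\Z EG\otimes\tZ(S^2\wedge T)\big)_G .
\]
This simplicial abelian group is degreewise free, has $W_0=0$, and is acyclic by \eqref{eq:acyclic}. Each $W_n$ is a sum of subgroups $W_b$ indexed by the $n$-simplices $b$ of $BG$. For a degreewise free simplicial abelian group $V$ define a connected simplicial coalgebra
\[
S(V)=\Z BG\oplus(W\otimes V),\qquad \Delta b=b\otimes b,\quad\Delta\xi=b\otimes\xi+\xi\otimes b\quad(\xi\in W_b\otimes V_n).
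\]

\begin{lem}\label{lem:invariance}
A simplicial homotopy equivalence $V\to V'$ induces an $\Omega$-quasi-isomorphism $C_*(S(V))\to C_*(S(V'))$.
\end{lem}

\begin{proof}
A homotopy $h\colon\Z\Delta^1\otimes V_1\to V_2$ gives a simplicial map $\Z\Delta^1\otimes S(V_1)\to S(V_2)$ by
\[
t\otimes b\mapsto b,\qquad t\otimes w\otimes v\mapsto w\otimes h(t\otimes v).
\]
For each simplex $t$ this respects the coproduct. Apply Corollary \ref{cor:simplicial} and Lemma \ref{lem:homotopy} to the homotopies witnessing that $V\to V'$ is an equivalence.
\end{proof}

The next lemma is a fibrewise form of the familiar triviality of the $E_2$-structure on a double suspension.

\begin{lem}\label{lem:linear}
There is an isomorphism of $\X_2$-coalgebras $C_*(X_K)\cong C_*(S(\tZ K))$, natural in $K$.
\end{lem}

\begin{proof}
Let $(e,f)$ represent an $n$-simplex of $X_K$. Put $b=(e,*)$ and $\xi=(e,f)-b$. Sending $\xi$ to $e\otimes f$ identifies $\Z X_K$ with $S(\tZ K)$ as a simplicial abelian group. In $\Z X_K$ we have
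\[
\Delta^{(r)}\xi=(b+\xi)^{\otimes r}-b^{\otimes r},
\]
whereas in $S(\tZ K)$ only the terms with exactly one factor $\xi$ occur. We must show that terms with two or more factors $\xi$ contribute nothing to \eqref{eq:cut} when $w$ is a cactus.

Suppose that $f_i^*\xi$ and $f_j^*\xi$ are both nonzero for two letters $i\ne j$. The $S^2$-coordinate of $f$ is then a monotone map $[n]\to[2]$ which remains surjective on the vertices of $f_i$ and on those of $f_j$. Choose vertices of $f_i,f_j,f_i$ lying over $0,1,2$ respectively. They are strictly increasing, so the intervals containing them occur in this order, and $w$ has the subsequence $iji$. By symmetry it also has the subsequence $jij$. Hence it contains $ijij$ or $jiji$, and is not a cactus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Complexes of free abelian groups with isomorphic homology are homotopy equivalent. By the Dold--Kan correspondence there is thus a simplicial homotopy equivalence $\tZ K\to\tZ K'$. Let $V$ be its mapping cylinder. The inclusions of $\tZ K$ and $\tZ K'$ in $V$ are homotopy equivalences, and their sum $\tZ(K\vee K')\to V$ is injective with degreewise free cokernel $V''$.

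Let $D=C_*(S(V))$, regarded only as an $\X_2$-coalgebra. By Lemma \ref{lem:linear} it contains $C=C_*(X_{K\vee K'})$ as an $\X_2$-subcoalgebra. The quotient $D/C=C_*(W\otimes V'')$ is degreewise free, and it is acyclic because $W$ is. By Theorem \ref{thm:free} and Proposition \ref{prop:extend}, the $\X_2$-structure on $D$ extends to an $\X$-structure which restricts to the standard one on $C_*(X_{K\vee K'})$.

The inclusions of $C_*(X_K)$ and $C_*(X_{K'})$ in $D$ are now maps of $\X$-coalgebras. The coassociative coproduct of $D$ has not changed, so they are $\Omega$-quasi-isomorphisms by Lemma \ref{lem:invariance}.
\end{proof}

It remains to pass to Kan complexes. The following is a special case of results in \cite{RZ,HLcat}.

\begin{lem}\label{lem:kan}
There is a weak equivalence from $X_K$ to a reduced Kan complex $\widehat X_K$ which induces an $\Omega$-quasi-isomorphism on chains.
\end{lem}

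\begin{proof}
Fill inner horns until a quasi-category $\widehat X_K$ is obtained. This adds no vertices and does not change the fundamental category. The retract $BG\subset X_K$ contains every edge, so this category is the group $G$. Hence $\widehat X_K$ is a Kan complex \cite{Joy}.

Filling an inner horn adjoins to the cobar construction two free generators, corresponding to a simplex $\sigma$ and an inner face $d_i\sigma$. The differential of the first is the second, up to sign and up to elements already present. After a change of generators we have formed the free product with the tensor algebra on a contractible complex. This does not change homology, and homology commutes with the resulting filtered colimit.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $G$ be $\Z$ or $\Z/6$. There are reduced Kan complexes $X,Y$ with fundamental group $G$ such that $C_*(X)$ and $C_*(Y)$ are $\Omega$-quasi-isomorphic as $\X$-coalgebras over $\Z$, while $P^1$ is nonzero on the mod $p$ cohomology of the universal cover of $X$ and zero on that of $Y$. The universal covers are homotopy equivalent to finite complexes, and so are $X$ and $Y$ if $G=\Z$.
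\end{theorem}

\begin{proof}
For $n=2,3$ let $T_n$ be the unreduced suspension of the $G$-set $\Z/n$, based at a cone point. Put $T=T_2\wedge T_3\simeq S^2\vee S^2$. A generator $t$ of $G$ acts by $-1$ on $H_1(T_2)$ and satisfies $t^2+t+1=0$ on $H_1(T_3)$. On $H_2(T)$ it therefore satisfies $t^2-t+1=0$, so $1-t$ is invertible there. But $t$ induces the identity on $H_*(G;H_2(T))$, as $G$ is abelian. These groups thus vanish, which proves \eqref{eq:acyclic}.

Let $K$ and $K'$ be finite simplicial models of $\mathbb{CP}^p$ and $S^2\vee S^4\vee\dots\vee S^{2p}$. Put $X=\widehat X_K$ and $Y=\widehat X_{K'}$. Theorem \ref{thm:general} and Lemma \ref{lem:kan} give $\Omega$-quasi-isomorphisms of connected $\X$-coalgebras
\begin{equation}\label{eq:zigzag}
C_*(X)\longleftarrow C_*(X_K)\longrightarrow D\longleftarrow C_*(X_{K'})\longrightarrow C_*(Y).
\end{equation}
The universal cover of $X$ is equivalent to $\Sigma^4\mathbb{CP}^p\vee\Sigma^4\mathbb{CP}^p$. Here $P^1\ne0$, since $P^1$ is stable and raises the generator of $H^2(\mathbb{CP}^p;\mathbb F_p)$ to its $p$-th power. The universal cover of $Y$ is equivalent to a finite wedge of spheres, where $P^1=0$. For $G=\Z$ both spaces are equivalent to mapping tori of automorphisms of finite complexes.
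\end{proof}

In particular $X$ and $Y$ are not homotopy equivalent, and the conjecture is false. Reducing \eqref{eq:zigzag} modulo $p$ shows that the main theorem of \cite{RWZ22} over $\mathbb F_p$ also fails if simplicial coalgebras are replaced by $\X$-coalgebras.

Fresse \cite{Fr10} constructed a natural $E_\infty$-structure on the bar construction of an $E_\infty$-algebra. Medina-Mardones and Rivera \cite{MR} constructed one on $\Omega C_*(X)$ which is natural in the simplicial set $X$. No such structure is natural in the coalgebra.

\begin{cor}\label{cor:nogo}
There is no operation on $H^*(\Omega C;\mathbb F_p)$, natural in the connected $\X$-coalgebra $C$, which for chains on reduced Kan complexes agrees with $P^1$ on the cohomology of the loop space.
\end{cor}

\begin{proof}
By \eqref{eq:zigzag} such an operation would vanish for $X$ if and only if it vanished for $Y$. Each component of the loop space of $X$ is the loop space of $\Sigma Z$, where $Z=\Sigma^3K\vee\Sigma^3K$. By the James splitting it is stably the wedge of the smash powers of $Z$, so $P^1\ne0$. For $Y$ the same argument gives a wedge of spheres.
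\end{proof}

\begin{rem}
As an $\X_2$-coalgebra, every term of \eqref{eq:zigzag} is the complex of chains on a simplicial coalgebra. In particular the reduced operation $x\{a_1,\dots,a_k\}$ vanishes on $n$-chains for $k>n$. The cobar constructions are therefore dg bialgebras, by the formulas of Baues and Kadeishvili \cite{Bau,Kad}, and \eqref{eq:zigzag} induces quasi-isomorphisms of dg bialgebras. So the conjecture is not repaired by insisting on the bialgebra structure from which \cite{RWZ19} recovers the fundamental group.

We impose no such vanishing condition on the higher operations of $D$, and none is part of the definition of a coalgebra over an operad. Our results do not concern the separate conjecture of \cite{RWZ22} on simplicial coalgebras. Indeed, by the theorem of \cite{RWZ22} recalled in the introduction, that invariant distinguishes $X$ from $Y$.
\end{rem}

\section{Acyclic coalgebras}\label{sec:acyclic}

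For an operad which is cofibrant under $\Ass$, the cylinders of Section \ref{sec:convolution} can be used directly. This gives a complete classification in the acyclic case.

\begin{theorem}\label{thm:acyclic}
Let $\Ass\to\cE$ be a cofibration of dg operads, and let $C,C'$ be connected $\cE$-coalgebras with $\overline C$ and $\overline{C'}$ acyclic. Then $C$ and $C'$ are $\Omega$-quasi-isomorphic as $\cE$-coalgebras if and only if $\Omega C$ and $\Omega C'$ are quasi-isomorphic as augmented dg rings.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Conversely, $\Omega C$ is nonnegatively graded and free as a graded ring, hence cofibrant. So there is a single quasi-isomorphism $\Omega C\to\Omega C'$ of augmented dg rings. Let $\Ba$ be the bar construction. The unit and counit of the adjunction $\Omega\dashv\Ba$ are quasi-isomorphisms \cite{HMS}. It follows that the adjoint map $C\to\Ba\Omega C'$ and the unit $C'\to\Ba\Omega C'$ are $\Omega$-quasi-isomorphisms, and that $\Ba\Omega C'$ has zero reduced homology. The unit is also a split injection of graded groups.

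Let $D$ be the mapping cylinder of $C\to\Ba\Omega C'$ from Corollary \ref{cor:cylinder}. Then $C\to D\leftarrow C'$ are $\Omega$-quasi-isomorphisms of coassociative coalgebras, $\overline D$ is acyclic, and $\overline C\oplus\overline{C'}$ is a subcoalgebra of $\overline D$ and a graded summand. This subcoalgebra is an acyclic $\cE$-coalgebra. By Proposition \ref{prop:extend} its structure extends to $\overline D$.
\end{proof}

\begin{cor}
Let $\Ass\to\cE\to\X$ be a factorization into a cofibration and a quasi-isomorphism. Two acyclic reduced Kan complexes have $\Omega$-quasi-isomorphic $\cE$-coalgebras of chains if and only if the chains on their loop spaces are quasi-isomorphic as augmented dg rings.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:acyclic} with the identification of $\Omega C_*(X)$ with chains on the loop space \cite{RZ}.
\end{proof}

\end{document}
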